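\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\GM}{\Gr(M,\PN)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[Contact forms and shrinking maps]{Contact forms and shrinking maps, and a short proof of the characterization of separable Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Furukawa's characterization of separable Gauss maps and their images in arbitrary characteristic. The contact form of the point--plane incidence variety vanishes on the family of linear varieties defined by a shrinking map. Hence so does its exterior derivative, and this bounds the dimension of the family. The same argument yields (1) a criterion for Gauss images that consists of one rank condition, and (2) the theorem of Furukawa and Ito on separable higher Gauss maps.
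\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PN$ be an $M$-dimensional projective variety over an algebraically closed field $K$ of any characteristic. Its \emph{Gauss map} $\gamma\colon X\dashrightarrow\GM$ assigns to a smooth point $x$ the embedded tangent space $\TT_xX$. In the other direction, a subvariety $\Y\subset\GM$ has a \emph{shrinking map} $\sigma$. It assigns to a general $y\in\Y$ the set of points of the plane $y$ that stay in the plane, to first order, as the plane moves in $\Y$. Landsberg and Piontkowski used $\sigma$ to describe Gauss images in characteristic zero (see \cite[2.4.7]{FP}, \cite[Theorem~3.4.8]{IL}). Furukawa \cite[Theorem~3.1]{Fur} proved in every characteristic that $\gamma$ is separable with image $\Y$ exactly when the graph of $\gamma$ is
\[
Z=\overline{\{\,(y,x)\mid x\in\sigma(y)\,\}},
\]
and that this can be recognized from the projection $\pi\colon Z\to\PN$. Our purpose is to give a short proof of his theorem, which is restated in full as Theorem~\ref{thm:main}.

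\subsection{Contact forms and earlier proofs}

The proof in \cite{Fur} parametrizes the expanding map of a subvariety of a Grassmann variety and compares the ranks of several matrices of derivatives. For the converse, it applies a generalized Monge--Segre--Wallace criterion in the dual space.

The closest work, and the simplest earlier proof that we know, is due to Furukawa and Ito \cite[Corollary~5.4]{FI1}. They define shrinking maps with respect to arbitrary rational maps and characterize graphs of Gauss maps \cite[Theorem~2.4]{FI1}. Then they use the second fundamental form to identify the shrinking map with respect to $\gamma$ with the degeneracy map of $X$ \cite[Proposition~5.2]{FI1}. This identification computes $\dim\sigma(y)$.

We bound $\dim Z$ directly instead. Write $M$-planes as graphs $v=Au+b$. The definition of $\sigma$ and the product rule give $dv=A\,du$ on $Z$, and therefore
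\[
dA\wedge du=0\quad\text{on }Z.
\]
It follows at once that $\dim Z=M$ whenever $\pi$ has rank $M$. After that, each implication of the theorem takes a few lines. We need no expanding map, dual space, relative shrinking map, degeneracy map or second fundamental form, and we never compute the differential of $\gamma$.

Two ingredients have earlier sources. The first-order identity (Lemma~\ref{lem:product}) is in \cite[\S2]{FI1}, and the plan of proving an inclusion and then comparing dimensions is common to \cite{Fur,FI1,FI2}. Differentiating a contact form to bound the dimension of an integral variety is a classical device. It appears for hyperplanes in the theory of conormal varieties (see \cite{Kle}), and for planes of any dimension in the geometry of jet spaces (see \cite{KLV}). On the graph of $\gamma$, the equation $dA\wedge du=0$ is the symmetry of the second fundamental form. Our observation is that it holds on $Z$ for every $\Y$, and that it is more efficient to use it there.

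\subsection{Fibers and images of separable Gauss maps}

The closure of a general fiber of $\gamma$ is linear in characteristic zero \cite[(2.10)]{GH}, \cite[I, 2.3]{Zak}, and for reflexive $X$ \cite[pp.~108--109]{KP}. The main theorem extends this to all separable $\gamma$ \cite[Theorem~1.1]{Fur}; we recover this in Corollary~\ref{cor:fibers}. For images, \cite[Theorem~1.2]{Fur} asks that $\pi$ be separable and generically finite and that $\dim\sigma(y)=M-\dim\Y$. Our argument reduces these to one condition.

\begin{thm}[see Corollary~\ref{cor:images}]
A closed subvariety $\Y\subset\GM$ is the closure of the image of a separable Gauss map if and only if $Z\neq\emptyset$ and the differential of $\pi$ has rank $M$ at a general point.
\end{thm}

\subsection{Higher Gauss maps}

Furukawa and Ito \cite[Theorem~2.2]{FI2} extended the main theorem to Zak's higher Gauss maps, using higher degeneracy maps and flag varieties. The equation $dA\wedge du=0$ proves this extension as well (Theorem~\ref{thm:higher}).

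\medskip

In \S\ref{sec:shr} we recall the shrinking map and study the differential of $\pi$. In \S\ref{sec:main} we prove the main theorem and then its corollaries. Higher Gauss maps are treated in \S\ref{sec:higher}. No result of \cite{Fur,FI1,FI2} is used in the proofs.

\section{Shrinking maps of subvarieties of Grassmann varieties}
\label{sec:shr}

Varieties are irreducible and reduced, and $0<M<N$. A rational map $f$ is \emph{separable} if it induces a separably generated extension of the function field of $B:=\overline{\im f}$. We use the standard criterion \cite[AG.17.3]{Bor}: $f$ is separable if and only if $d_af$ maps onto $T_{f(a)}B$ for a general point $a$.

For a linear subvariety $y\subset\PN$, let $\hat y$ be the corresponding subspace of $V:=K^{N+1}$. Recall that $T_y\GM=\Hom(\hat y,V/\hat y)$, and likewise $T_x\PN=\Hom(\hat x,V/\hat x)$. For $x\in y$, we write $T_xy\subset T_x\PN$ for the tangent space of the linear variety $y$.

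\begin{defn}\label{def:shr}
Let $\Y\subset\GM$ be a closed subvariety. For a smooth point $y\in\Y$, define a linear subvariety $\sigma(y)\subset y$ by
\[
\widehat{\sigma(y)}=\bigcap_{\dot y\in T_y\Y}\ker\dot y .
\]
This is the kernel of $\hat y\to\Hom(T_y\Y,V/\hat y)$, the fiber at $y$ of the bundle map $\Phi$ of \cite[Definition~2.3]{Fur}. Let $\Y^\circ$ be the dense open set of smooth points where $\dim\sigma(y)$ takes its least value $m_0\geq-1$. The resulting morphism $\sigma\colon\Y^\circ\to\Gr(m_0,\PN)$ is the \emph{shrinking map} of $\Y$. We set
\[
Z^\circ:=\{\,(y,x)\in\Y^\circ\times\PN\mid x\in\sigma(y)\,\},
\]
and denote by $Z$ its closure in $\Y\times\PN$ and by $\pi\colon Z\to\PN$ the projection.
\end{defn}

If $m_0=-1$, then $Z$ is empty. Otherwise $Z^\circ$ is the pull-back under $\sigma$ of the universal family of $m_0$-planes. It is then a $\PP^{m_0}$-bundle over $\Y^\circ$, hence smooth and irreducible, and it is open in $Z$.

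Let $\X_0$ be the closure of the image of $\sigma$, and let $U_{\X_0}\subset\X_0\times\PN$ be its universal family, with projection $\pi_0$ to $\PN$. In the notation of \cite{Fur}, $Z=\sigma^*U_{\X_0}$ and $\pi=\sigma^*\pi_0$.

\subsection{The contact form on the universal family}

Let $U=\{\,(y,x)\mid x\in y\,\}\subset\GM\times\PN$. Near any given point of $U$, after a choice of homogeneous coordinates, we can write $x=(1:u:v)$ with $u\in K^M$ and $v\in K^{N-M}$, and write $y$ as the graph
\[
v=Au+b .
\]
Here $A$ is an $(N-M)\times M$ matrix, $b\in K^{N-M}$, and the entries of $(A,b,u)$ are coordinates on $U$. The product rule gives two expressions for the vector-valued \emph{contact form}:
\begin{equation}\label{eq:contact}
dv-A\,du=(dA)\,u+db .
\end{equation}

\begin{lem}\label{lem:product}
Let $(\dot y,\dot x)$ be a tangent vector to $U$ at $(y,x)$, and let $e$ span $\hat x$. Then $\dot y(e)$ is the class of $\dot x(e)$ in $V/\hat y$. In particular, $\dot x\in T_xy$ if and only if $\dot y(e)=0$.
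\end{lem}

\begin{proof}
Take $e=(1,u,v)$, and evaluate all forms on $(\dot y,\dot x)$. The vector $\dot x(e)$ is represented by $(0,du,dv)$, which is congruent to $(0,0,dv-A\,du)$ modulo $\hat y$. The vector $\dot y(e)$ is obtained by differentiating $(1,u,Au+b)$ with $u$ fixed, so it is represented by $(0,0,(dA)u+db)$. Now apply \eqref{eq:contact}.
\end{proof}

\subsection{The differential of the projection}

\begin{prop}\label{prop:key}
Let $z=(y,x)\in Z^\circ$. Then $d_z\pi(T_zZ)\subset T_xy$. If equality holds, then $\dim Z=M$.
\end{prop}

\begin{proof}
Since $x\in\sigma(y)$, every $\dot y\in T_y\Y$ kills $\hat x$, and Lemma~\ref{lem:product} gives the inclusion. This holds at every point of the smooth variety $Z^\circ$, so both sides of \eqref{eq:contact} vanish on $Z^\circ$ near $z$. The exterior derivative of $dv=A\,du$ is $dA\wedge du=0$; that is,
\begin{equation}\label{eq:key}
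dA(\xi)\,du(\eta)=dA(\eta)\,du(\xi)\qquad(\xi,\eta\in T_zZ).
\end{equation}
Suppose that equality holds, so that $du\colon T_zZ\to K^M$ is surjective. If $du(\xi)=0$, then \eqref{eq:key} shows that the matrix $dA(\xi)$ kills all of $K^M$. Thus $dA(\xi)=0$ and $db(\xi)=-dA(\xi)\,u=0$, whence $\xi=0$. Therefore $du\colon T_zZ\to K^M$ is bijective.
\end{proof}

\section{Characterization of separable Gauss maps}
\label{sec:main}

For an $M$-dimensional closed subvariety $X\subset\PN$ with smooth locus $X^{sm}$, let $\Gamma(X)\subset U$ be the closure of $\{\,(\TT_xX,x)\mid x\in X^{sm}\,\}$. The projection $\Gamma(X)\to X$ is an isomorphism over $X^{sm}$, so $\Gamma(X)$ is irreducible of dimension $M$.

\begin{thm}[Main theorem; {\cite[Theorem~3.1]{Fur}}]\label{thm:main}
Let $X\subset\PN$ be a closed subvariety of dimension $M$, with $0<M<N$. Let $\Y\subset\GM$ be a closed subvariety, with $\sigma$, $Z$, $\pi$ as in Definition~\ref{def:shr}. The following conditions are equivalent.
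\begin{enumerate}
\item[(a)] The Gauss map $\gamma$ of $X$ is separable, and $\Y$ is the closure of its image.
\item[(b)] $\Gamma(X)=Z$.
\item[(c)] $\pi$ is separable and generically finite, and $\pi(Z)=X$.
\item[(c$'$)] $\pi$ and $\sigma$ are separable, and $\pi(Z)=X$.
\end{enumerate}
\end{thm}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) $\Rightarrow$ (b). Let $x\in X$ be general, and put $y=\gamma(x)\in\Y^\circ$ and $z=(y,x)$. By separability, every $\dot y\in T_y\Y$ comes from a vector $(\dot y,\dot x)\in T_z\Gamma(X)$. Since $\dot x\in T_xX=T_xy$, Lemma~\ref{lem:product} shows that $\dot y$ kills $\hat x$. Hence $z\in Z^\circ$, and so $\Gamma(X)\subset Z$. It follows that $d_z\pi(T_zZ)\supset T_xX=T_xy$, and Proposition~\ref{prop:key} gives $\dim Z=M$. As $Z$ is irreducible, $\Gamma(X)=Z$.

(b) $\Rightarrow$ (a) and (c). The map $\pi$ is birational onto $X$, which gives (c). It identifies $\gamma$ with the projection $Z\to\Y$, which is a projective bundle over $\Y^\circ$. This gives (a).

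(c) $\Rightarrow$ (c$'$). At a general $z=(y,x)\in Z^\circ$, the map $d_z\pi$ is injective. If $d_y\sigma(\dot y)=0$, then $(\dot y,0)$ is tangent to $Z^\circ$, because $Z^\circ$ is a pull-back under $\sigma$. This vector is killed by $d_z\pi$, so $\dot y=0$. Thus $d_y\sigma$ has rank $\dim\Y\geq\dim\X_0$, and $\sigma$ is separable.

(c$'$) $\Rightarrow$ (b). At a general $z=(y,x)\in Z^\circ$, we have $x\in X^{sm}$ and
\[
T_xX=d_z\pi(T_zZ)\subset T_xy
\]
by the separability of $\pi$ and Proposition~\ref{prop:key}. Both ends have dimension $M$, so $y=\TT_xX$. Hence $Z\subset\Gamma(X)$, and equality holds because $\dim Z\geq\dim X=M$.
\end{proof}

\begin{rem}
The last step does not use the separability of $\sigma$, which can therefore be omitted from (c$'$). The separability of $\pi$ cannot be omitted from (c). In characteristic $p>0$, let $\Y$ be the closure of the family of lines $v=tu+t^{p+1}$ in $\PP^2$. Then $(dA)u+db=(u+t^p)\,dt$, so $Z$ is given by $(u,v)=(-t^p,0)$. Thus $\pi$ is generically finite onto a line, whose Gauss image is a point and not $\Y$.
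\end{rem}

\subsection{Fibers and images}

We now deduce the statements that accompany the main theorem in \cite[Corollaries~3.2, 3.7, 3.15]{Fur}. The first involves the \emph{expanding map} $\gamma_{\X_0}$ of \cite[Definition~2.1]{Fur}. It sends a general $w\in\X_0$ to the linear variety $w^+\supset w$ given by
\[
\widehat{w^+}/\hat w=\sum_{\dot w\in T_w\X_0}\im\dot w .
\]

\begin{cor}\label{cor:fibers}
Under the conditions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] $m_0=M-\dim\Y$. For general $y\in\Y$, the fiber of $\gamma|_{X^{sm}}$ over $y$ is, as a scheme, a dense open subset of the linear variety $\sigma(y)\subset X$.
\item[(ii)] The maps $\sigma\colon\Y\dashrightarrow\X_0$ and $\pi_0\colon U_{\X_0}\to X$ are birational, and $\gamma_{\X_0}=\sigma^{-1}$. Moreover, $\gamma(\pi_0(w,x))=\gamma_{\X_0}(w)$ for general $(w,x)\in U_{\X_0}$.
\end{enumerate}
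\end{cor}

\begin{proof}
(i) Compare the dimensions of the two sides of $\Gamma(X)=Z$, and then their fibers over $y\in\Y^\circ$. This gives $M=\dim\Y+m_0$, $\sigma(y)\subset X$, and $\gamma^{-1}(y)=\sigma(y)\cap X^{sm}$. The last is nonempty for general $y$.

(ii) By (i), a general $y$ is determined by $\sigma(y)$. So $\sigma$ is generically injective and separable, hence birational. Then $Z\dashrightarrow U_{\X_0}$ is birational, and so is $\pi_0$, because $\pi$ is.

Let $y\in\Y$ be general, $w=\sigma(y)$, and let $x\in w$ be general, with $\hat x=Ke$. Then $\gamma(x)=y$, and $d\pi_0$ maps $T_{(w,x)}U_{\X_0}$ onto $T_xX=T_xy$. This tangent space also maps onto $T_w\X_0$. Lemma~\ref{lem:product}, whose proof applies to planes of any dimension, now gives
\[
\{\,\dot w(e)\mid\dot w\in T_w\X_0\,\}=\hat y/\hat w .
\]
Such vectors $e$ span $\hat w$. Hence $\gamma_{\X_0}(w)=y=\gamma(x)$.
\end{proof}

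\begin{cor}\label{cor:images}
For a closed subvariety $\Y\subset\GM$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Y$ is the closure of the image of a separable Gauss map.
\item[(ii)] $m_0=M-\dim\Y\geq0$, and $\pi$ is separable and generically finite.
\item[(iii)] $d_z\pi$ has rank $M$ at some point $z\in Z^\circ$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} and Corollary~\ref{cor:fibers} give (i) $\Rightarrow$ (ii). Under (ii), $d\pi$ is generically injective and $\dim Z=M$, which gives (iii). Under (iii), Proposition~\ref{prop:key} gives $\dim Z=M$, so $d\pi$ is injective at $z$ and hence at a general point. Then $X:=\pi(Z)$ has dimension $M$ and satisfies (c), which gives (i).
\end{proof}

\section{Separable higher Gauss maps}
\label{sec:higher}

Equation \eqref{eq:key} also bounds $\dim Z$ when $\pi$ has smaller rank. Put
\[
\delta(r):=r+(M-r)(N-M).
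\]
Since $N-M\geq1$, this is a non-increasing function of $r$.

\begin{lem}\label{lem:bound}
If $d_z\pi$ has rank $r$ at a point $z\in Z^\circ$, then $\dim Z\leq\delta(r)$.
\end{lem}

\begin{proof}
Since $dv=A\,du$ on $T_zZ$, the subspace $R:=du(T_zZ)\subset K^M$ has dimension $r$. Let $\xi\in T_zZ$ satisfy $du(\xi)=0$. The matrix $dA(\xi)$ kills $R$ by \eqref{eq:key}, and it determines $\xi$ because $db(\xi)=-dA(\xi)\,u$. Thus the kernel of $du$ on $T_zZ$ embeds in $\Hom(K^M/R,K^{N-M})$.
\end{proof}

Now let $X\subset\PN$ be a closed subvariety of dimension $n\leq M$, and let $P\subset U$ be the closure of
\[
\{\,(y,x)\in\GM\times X^{sm}\mid\TT_xX\subset y\,\}.
\]
This set is a Grassmann bundle over $X^{sm}$, so $P$ is irreducible of dimension $\delta(n)$. The projection $\gamma_M\colon P\to\GM$ is the \emph{$M$-th Gauss map} of $X$ \cite[I, \S2]{Zak}.

\begin{thm}[{\cite[Theorem~2.2]{FI2}}]\label{thm:higher}
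For a closed subvariety $\Y\subset\GM$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\gamma_M$ is separable, and $\gamma_M(P)=\Y$.
\item[(b)] $P=Z$.
\item[(c)] $\pi$ is separable, $\pi(Z)=X$, and $\dim Z=\delta(n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), and let $z=(y,x)\in P$ be general. Then $T_zP$ maps onto $T_y\Y$ and onto $T_xX\subset T_xy$. Lemma~\ref{lem:product} gives $z\in Z^\circ$, so $P\subset Z$, and $d_z\pi$ has rank at least $n$. By Lemma~\ref{lem:bound}, $\dim Z\leq\delta(n)=\dim P$. This proves (b).

Assume (c). At a general $z=(y,x)\in Z^\circ$, Proposition~\ref{prop:key} gives $T_xX=d_z\pi(T_zZ)\subset T_xy$. Hence $Z\subset P$, and (b) follows by comparing dimensions.

Finally, (b) implies (a) and (c), because $Z$ is a projective bundle over $\Y^\circ$ and $P$ is a Grassmann bundle over $X^{sm}$.
\end{proof}

\end{document}
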